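\documentclass[11pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\uw}{\underline w}
\newcommand{\dv}{\operatorname{div}}

\title{\bfseries Lane--Emden and Gelfand equations in the conformal dimension:\\[0.4em]
\large uniqueness on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Navier problem $(-\Delta)^{n/2}u=u^p$ has exactly one
positive solution on any bounded convex domain of $\R^n$, $n\ge3$, when $p$
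is large. The Gelfand problem $(-\Delta)^{n/2}u=\varepsilon e^u$ has exactly
two solutions when $\varepsilon>0$ is small. These solutions are
nondegenerate. No energy bound, symmetry or boundary smoothness is assumed.
In dimension four the operator is the bilaplacian, and in odd dimensions it
is a spectral power of the Dirichlet Laplacian. A Brownian bridge formula
shows that the logarithmic Robin function has positive definite Hessian. It
also makes the kernel of the dilation identity positive. A lower bound for
this kernel near the boundary replaces the method of moving planes and forces
concentration in a single bubble. Polarizing the dilation and translation
identities then rules out a second solution with the same bubble.
\end{abstract}

{\setcounter{tocdepth}{1}\tableofcontents}

\section{The Navier equations and the uniqueness problem}

The Lane--Emden equation is conjectured to have at most one positive solution
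in a convex domain; see Gidas--Ni--Nirenberg \cite{GNN} and Dancer
\cite{Dancer}. The same question arises for powers of the Laplacian. When the
order of the operator equals the dimension, every exponent is subcritical and
compactness is lost only as the exponent tends to infinity. We settle the
uniqueness problem in this regime, in every dimension $n\ge3$ and on every
bounded convex domain. The proof also counts the solutions of the Gelfand
equation for small values of its parameter.

Let $n\ge3$, let $\Omega\subset\R^n$ be bounded, open and convex, and let $A$
be the Dirichlet Laplacian $-\Delta$ of $\Omega$. We study
\begin{align}
 A^{n/2}u&=u^p,\qquad u>0,\label{eq:LE}\\
 A^{n/2}u&=\varepsilon e^u.\label{eq:Gel}
\end{align}
A solution of $A^{n/2}u=g(u)$ is a bounded function with $u=A^{-n/2}g(u)$. It
is nondegenerate if zero is the only bounded solution of
$\phi=A^{-n/2}(g'(u)\phi)$. For $n=2m$ the operator is $(-\Delta)^m$ with the
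Navier conditions $u=\Delta u=\dots=\Delta^{m-1}u=0$, understood as a system
in $H^1_0(\Omega)$. Thus for $n=4$ problem \eqref{eq:LE} reads
\[
 \Delta^2u=u^p\quad\text{in }\Omega,\qquad u=\Delta u=0\quad\text{on }\partial\Omega .
\]

Put $\gamma_n=n(4\pi)^{n/2}\Gamma(n/2)$, so that $\gamma_4=64\pi^2$. The
kernel $G$ of $\gamma_nA^{-n/2}$ and its Robin function $R$ are given by
\begin{equation}\label{eq:split}
 G(x,y)=2n\log\frac1{|x-y|}+H(x,y),\qquad R(x)=-H(x,x).
\end{equation}
Proposition~\ref{prop:robin} shows that $\nabla^2R>0$ throughout $\Omega$ and
that $R$ has exactly one critical point $x_*$.

\begin{theorem}[Uniqueness for large exponents]\label{thm:LE}
There is $p_0=p_0(\Omega)$ such that \eqref{eq:LE} has exactly one solution
$u_p$ for every $p>p_0$. This solution is nondegenerate. As $p\to\infty$,
\[
 \max_\Omega u_p\to\sqrt e,\qquad
 p\,u_p^p\rightharpoonup\gamma_n\sqrt e\,\delta_{x_*}.
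\]
\end{theorem}

\begin{theorem}[Exact multiplicity for the Gelfand equation]\label{thm:Gel}
There is $\varepsilon_0=\varepsilon_0(\Omega)>0$ such that \eqref{eq:Gel} has
exactly two solutions for $0<\varepsilon<\varepsilon_0$. Both are
nondegenerate. As $\varepsilon\to0$ one tends to zero uniformly, and the
other satisfies $\varepsilon e^u\rightharpoonup\gamma_n\delta_{x_*}$.
\end{theorem}

The theorems concern all solutions, whatever their energy, and apply to
polytopes as well as to smooth domains. We do not obtain uniqueness for
intermediate values of $p$, and the thresholds are not explicit. For the
extremal problem attached to \eqref{eq:LE} we have the following consequence.

\begin{corollary}[Sobolev extremals]\label{cor:ext}
For $q>p_0+1$ the quotient $\|u\|_{L^q}/\|A^{n/4}u\|_{L^2}$ has a maximizer,
which is unique up to a scalar factor. For $n=4$ this is the quotient
$\|u\|_{L^q}/\|\Delta u\|_{L^2}$ on $H^2\cap H^1_0(\Omega)$.
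\end{corollary}

\smallskip
\noindent\textit{The mass bound.}
Place $x_*$ at the origin and write either equation as $w=GF$, $F=f(w)$. With
$\Phi(t)=\int_0^tf$, the Pohozaev identity takes the form
\[
 \int_\Omega\Phi(w)=\iint K(x,y)F(x)F(y)\,dx\,dy,\qquad
 K=-\frac1{2n}(x\cdot\nabla_x+y\cdot\nabla_y)G .
\]
It has no boundary term. The kernel $K$ is positive, and $K(x,x)>1$ for
$x\ne0$ (Lemma~\ref{lem:K}). Near $\partial\Omega$ the function $KF$
dominates the local infimum of $w$ divided by the distance to the boundary
(Lemma~\ref{lem:boundary}). Together with a small-mass estimate, this bounds
the total mass and keeps it away from $\partial\Omega$. In the limit the
identity allows only one atom, located at the origin
(Theorem~\ref{thm:bubble}).

\smallskip
\noindent\textit{From one bubble to one solution.}
The integral identities are quadratic in $F$, so they can be polarized
exactly between two solutions. The normalized difference of the solutions
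converges on the bubble to a Jacobi field. The polarized dilation identity
removes its radial part. The polarized translation identity removes the rest,
because $\nabla^2R(0)$ is invertible. Only the leading profile and a rough
decay bound are needed (Theorem~\ref{thm:linear}).

\smallskip
In dimension two, uniqueness for large $p$ on smooth convex domains was proved
by De Marchis--Grossi--Ianni--Pacella \cite{DGIP}, using the a priori bound of
Kamburov--Sirakov \cite{KS} and the exclusion of multiple bubbles by
Grossi--Takahashi \cite{GT}. Grossi--Ianni--Luo--Yan \cite{GILY} and, for the
Gelfand equation, Bartolucci--Jevnikar--Lee--Yang \cite{BJLY} proved local
uniqueness by applying Pohozaev identities to a normalized difference.
Section~\ref{sec:linear} follows that general plan. Recent progress on the
planar conjecture itself is in \cite{CLPZZ,BCDT}.

For higher order Navier problems, uniqueness is known in the ball; see
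Cassani--Schiera \cite{CS}. In dimension four, Wei \cite{Wei} and Lin--Wei
\cite{LinWei} analyzed blow-up for the exponential equation, and
Ben Ayed--El Mehdi--Grossi \cite{BEG} described least energy solutions for
large $p$. Liang--Peng--Tian--Wang \cite{LPTW} studied refined asymptotics,
Morse index and nondegeneracy for a biharmonic problem with large exponent.
Takahashi excluded multiple bubbles for the polyharmonic mean field equation
on smooth convex domains \cite{Tak1}, and proved nondegeneracy of the Robin
function in symmetric domains \cite{Tak2}. We know of no earlier uniqueness
theorem for large $p$ on general convex domains when $n\ge3$.

Convexity of the Robin function of the Laplacian is due to
Caffarelli--Friedman \cite{CF} and Cardaliaguet--Tahraoui \cite{CT}.
Liang--Wang \cite{LW} obtained a unique nondegenerate critical point for
$A^s$ on convex domains when $n>2s$. Proposition~\ref{prop:robin} treats the
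logarithmic case $n=2s$. The use of Brownian paths to derive concavity goes
back to Brascamp--Lieb \cite{BL} and Borell \cite{Borell}. To identify the
masses of atoms we use the symmetrized Green kernel with a cutoff dilation,
as in Ahmedou--Wu--Zhang \cite[Lemma~10.1]{AWZ}.

\section{Normalization and the Green kernel}\label{sec:green}

Let $k_t(x,y)$ be the heat kernel of $A$, let
$k^0_t(x,y)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}$, and put
$\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Then
\begin{equation}\label{eq:G}
 G(x,y)=n(4\pi)^{n/2}\int_0^\infty t^{n/2-1}k_t(x,y)\,dt .
\end{equation}
We use the same letter for a kernel and its integral operator. Constants
$c,C>0$ depend only on $\Omega$ unless stated otherwise.

Both problems have the form
\begin{equation}\label{eq:w}
 w=GF,\qquad F=f(w).
\end{equation}
In case (L), $w$ is a constant multiple of $u$ and $f(t)=at^p$ with $a>0$ and
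$p\ge2$. In case (G), $w=u$ and $f(t)=\kappa e^t$ with
$\kappa=\varepsilon/\gamma_n$. Put $\Phi(t)=\int_0^tf$ and $h=f/f'$. Thus
$h(t)=t/p$ in case (L) and $h=1$ in case (G). In both cases $h$ is
nondecreasing, and for $t\ge0$
\begin{equation}\label{eq:f}
 f(t-h(t))\ge\tfrac14f(t),\qquad 0\le\Phi(t)\le h(t)f(t).
\end{equation}

\begin{lemma}[Kernel estimates]\label{lem:kernel}
The function $H$ is smooth and symmetric on $\Omega\times\Omega$, and
\begin{equation}\label{eq:Gbound}
 0<G(x,y)\le2n\log\Big(1+\frac{2\delta(x)}{|x-y|}\Big),\qquad
 |\nabla_xG(x,y)|\le\frac C{|x-y|}.
\end{equation}
Let $F\ge0$ be bounded and $w=GF$. For $x\in\Omega$ put $\delta=\delta(x)$,
$Q=B(x,\delta/4)$, $2Q=B(x,\delta/2)$ and $\uw(x)=\inf_Qw$. Then for $z\in Q$
\begin{align}
 \int_{2Q}F&\le C\uw(x),\label{eq:loc1}\\
 w(z)&\le C\uw(x)+2n\int_{2Q}\log\Big(1+\frac{3\delta}{|z-y|}\Big)F(y)\,dy,\label{eq:loc2}\\
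 |\nabla w(z)|&\le\frac{C\uw(x)}\delta+C\int_{2Q}\frac{F(y)}{|z-y|}\,dy.\label{eq:loc3}
\end{align}
\end{lemma}

\begin{proof}
Locally in $\Omega\times\Omega$, all derivatives of $k^0_t-k_t$ vanish to
infinite order as $t\to0$, and those of $k_t$ decay exponentially as
$t\to\infty$. The function $\int_0^1e^{-d^2/4t}\,dt/t+2\log d$ is entire in
$d^2$. Splitting \eqref{eq:G} at $t=1$ proves the smoothness of $H$.

Take a supporting hyperplane at a boundary point nearest to $x$, and let
$\bar x$ be the reflection of $x$ in it. Comparison with the half-space gives
$k_t(x,y)\le k^0_t(x,y)-k^0_t(\bar x,y)$. Integration yields
$G\le2n\log(|\bar x-y|/|x-y|)$, which implies the first bound. Put
$\ell=\min(\sqrt t,\delta(x))$. The same comparison bounds $k(\cdot,y)$ by
$C\ell\,t^{-(n+1)/2}e^{-c|x-y|^2/t}$ on the backward parabolic cylinder of
radius $\ell/2$ at $(x,t)$. The interior gradient estimate gives
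$|\nabla_xk_t|\le Ct^{-(n+1)/2}e^{-c|x-y|^2/t}$, and integration gives the
second bound.

The kernel $G$ increases with the domain and is invariant under simultaneous
dilation of the domain and both points. Comparison with $B(x,\delta)$
therefore gives $G\ge c$ on $Q\times2Q$. This proves \eqref{eq:loc1}. If
$y\notin2Q$, then $k_t(\cdot,y)$, extended by zero to $t\le0$, is a
nonnegative caloric function on $2Q\times\R$. The parabolic Harnack
inequality and the interior gradient estimate give
\[
 k_t(z,y)+\delta|\nabla_zk_t(z,y)|\le Ck_{t+\delta^2}(z',y),\qquad z,z'\in Q .
\]
Since $t^{n/2-1}\le(t+\delta^2)^{n/2-1}$, we obtain
$G(z,y)+\delta|\nabla_zG(z,y)|\le CG(z',y)$. Use this for $y\notin2Q$ and
\eqref{eq:Gbound} for $y\in2Q$ to get \eqref{eq:loc2} and \eqref{eq:loc3}.
\end{proof}

By \eqref{eq:Gbound}, $H$ is bounded above, and $H(x,\cdot)$ is bounded on
$\Omega$ uniformly for $x$ in a compact subset. If $g$ is bounded, then $Gg$
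is Lipschitz and vanishes on $\partial\Omega$. The operator $G$ is compact
from $L^q(\Omega)$ to $C(\overline\Omega)$ for every $q>1$.

\section{Convexity of the Robin function}\label{sec:robin}

Let $\beta$ be the Brownian bridge on $[0,1]$ from $0$ to $0$ associated with
$\Delta$. For $x,y\in\Omega$ define
\[
 r_\beta(x,y)=\sup\{r\ge0:(1-s)x+sy+r\beta(s)\in\Omega\text{ for all }s\in[0,1]\}.
\]
The set of admissible triples $(x,y,r)$ is convex. Hence $r_\beta$ is concave
on $\Omega\times\Omega$, and the admissible $r$ form the interval
$[0,r_\beta)$. Almost surely $0<r_\beta<\infty$. The ratio $k_t/k^0_t$ is the
probability that the bridge of duration $t$ from $x$ to $y$ stays in
$\Omega$. By Brownian scaling it equals $\mathbb P\{r_\beta(x,y)>\sqrt t\}$.
Thus
\begin{equation}\label{eq:bridge}
 G(x,y)=2n\,\E\int_0^{r_\beta(x,y)}e^{-|x-y|^2/4r^2}\,\frac{dr}r .
\end{equation}
Write $r_\beta(x)=r_\beta(x,x)$. Splitting \eqref{eq:G} at $t=1$ as before,
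and applying Fubini's theorem to each part, gives
\begin{equation}\label{eq:Rbridge}
 R(x)=-2n\,\E\log r_\beta(x)+\text{const}.
\end{equation}

\begin{proposition}[Positive Hessian]\label{prop:robin}
One has $\nabla^2R>0$ in $\Omega$ and $R\to+\infty$ at $\partial\Omega$. In
particular $R$ has exactly one critical point.
\end{proposition}

\begin{proof}
The boundary behavior follows from $R(x)\ge-2n\log(2\delta(x))$, a consequence
of \eqref{eq:Gbound}. Fix $x$, a unit vector $v$ and $0<t<t_0<\delta(x)$. Put
$r_0=r_\beta(x)$ and $r_\pm=r_\beta(x\pm tv)$. Concavity gives
$2r_0\ge r_++r_-$, so
\[
 \log\frac{r_0^2}{r_+r_-}\ge\log\frac{(r_++r_-)^2}{4r_+r_-}
 \ge\Big(\frac{r_+-r_-}{r_++r_-}\Big)^2\ge\frac{(r_+-r_-)^2}{4r_0^2}.
\]
Comparing slopes of a concave function also gives
$r_--r_+\ge(2t/t_0)\big(r_\beta(x-t_0v)-r_0\big)$. Insert these inequalities
in \eqref{eq:Rbridge}, divide by $t^2$ and let $t\to0$. We find
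\[
 \partial_v^2R(x)\ge\frac{2n}{t_0^2}\,
 \E\Big(\frac{r_\beta(x-t_0v)}{r_\beta(x)}-1\Big)_+^2 .
\]
For the loop $\beta_0(s)=4s(1-s)v$ one has
$r_{\beta_0}(x-t_0v)=r_{\beta_0}(x)+t_0$. The number $1/r_\beta(x)$ is the
maximum along $\beta$ of the Minkowski gauge of $\Omega-x$, so it is
continuous in $\beta$ for the uniform norm. The integrand is therefore
positive on a uniform neighborhood of $\beta_0$. This neighborhood has
positive probability.
\end{proof}

From now on the critical point $x_*$ is the origin. Define the symmetric
kernels
\begin{align*}
 K(x,y)&=-\tfrac1{2n}(x\cdot\nabla_x+y\cdot\nabla_y)G
        =1-\tfrac1{2n}(x\cdot\nabla_x+y\cdot\nabla_y)H,\\
 T(x,y)&=(\nabla_x+\nabla_y)G=(\nabla_x+\nabla_y)H .
\end{align*}
They are smooth on $\Omega\times\Omega$ and bounded by $C/|x-y|$. Moreover
$T(x,x)=-\nabla R(x)$. Symmetry of $H$ and $\nabla R(0)=0$ give
$\nabla H(0,0)=0$. Hence near the origin
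\begin{equation}\label{eq:taylor}
 K=1+O(|x|^2+|y|^2),\qquad
 T=-\tfrac12\nabla^2R(0)(x+y)+O(|x|^2+|y|^2).
\end{equation}
For $\sigma\ge1$ the kernel of $\sigma\Omega$ is
$G_\sigma(x,y)=G(x/\sigma,y/\sigma)$, so
\begin{equation}\label{eq:Ksigma}
 2nK=\partial_\sigma G_\sigma\big|_{\sigma=1}.
\end{equation}

\begin{lemma}[The dilation kernel]\label{lem:K}
One has $K>0$ on $\Omega\times\Omega$. On the diagonal $K(x,x)\ge1$, with
equality only at $x=0$.
\end{lemma}

\begin{proof}
The diagonal statement follows from $K(x,x)=1+x\cdot\nabla R(x)/(2n)$ and
Proposition~\ref{prop:robin}. For the domain $\sigma\Omega$ the function
$r_\beta$ is replaced by
\[
 \sigma r_\beta(x/\sigma,y/\sigma)\ge r_\beta(x,y)+(\sigma-1)r_\beta(0,0),
\]
where the inequality is concavity. By \eqref{eq:bridge}, \eqref{eq:Ksigma} and
Fatou's lemma, for $x\ne y$,
\[
 K(x,y)\ge\E\Big[\frac{r_\beta(0,0)}{r_\beta(x,y)}\,
 e^{-|x-y|^2/4r_\beta(x,y)^2}\Big]>0 .\qedhere
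\]
\end{proof}

\section{The virial identity and the boundary layer}\label{sec:virial}

We abbreviate $\iint S(x,y)g_1(x)g_2(y)\,dx\,dy$ by $\iint Sg_1g_2$. For a
smooth vector field $X$ on $\R^n$ put
$B_X=(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y)G$.

\begin{lemma}[Virial identities]\label{lem:virial}
Every solution of \eqref{eq:w} satisfies
\begin{equation}\label{eq:virial}
 \int\Phi(w)\dv X=-\frac12\iint B_XFF .
\end{equation}
In particular
\begin{equation}\label{eq:global}
 \int\Phi(w)=\iint KFF,\qquad \iint TFF=0 .
\end{equation}
If $\phi$ is bounded, $\eta=f'(w)\phi$ and $\phi=G\eta$, then
\begin{equation}\label{eq:linglobal}
 \int\phi F=2\iint KF\eta,\qquad \iint TF\eta=0 .
\end{equation}
\end{lemma}

\begin{proof}
The functions $\Phi(w)$ and $\phi f(w)$ are Lipschitz and vanish on
$\partial\Omega$. Integration by parts gives
\begin{align*}
 -\int\Phi(w)\dv X&=\int F\,X\cdot\nabla w,\\
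 -\int\phi F\dv X&=\int F\,X\cdot\nabla\phi+\int\eta\,X\cdot\nabla w .
\end{align*}
Insert $w=GF$ and $\phi=G\eta$ on the right. The double integrals converge
absolutely by \eqref{eq:Gbound}. By symmetry of $G$ they equal
$\frac12\iint B_XFF$ and $\iint B_XF\eta$. Finally take $X=x$ or $X$ constant.
\end{proof}

\begin{lemma}[Lower bound near the boundary]\label{lem:boundary}
If $F\ge0$ is bounded and $w=GF$, then
\begin{equation}\label{eq:boundary}
 (KF)(x)\ge c\,\frac{\uw(x)}{\delta(x)},\qquad x\in\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma_\sigma$ be the Green function of the Laplacian on $\sigma\Omega$.
Its harmonic radius $\varrho_\sigma$ is defined by
\[
 \Gamma_\sigma(z,x)=|z-x|^{2-n}-\varrho_\sigma(x)^{2-n}+o(1),\qquad z\to x .
\]
Put $\varrho=\varrho_1$. Comparison with a half-space gives
$\varrho\le2\delta$. The function $\varrho$ is concave \cite{CT}. Indeed
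$\varrho(x)^{2-n}$ is a constant multiple of
$\int_0^\infty(k^0_t-k_t)(x,x)\,dt$, hence of $\E\,r_\beta(x)^{2-n}$, and a
negative power mean of positive concave functions is concave. Therefore
\begin{equation}\label{eq:radius}
 \varrho_\sigma(x)=\sigma\varrho(x/\sigma)\ge\varrho(x)+(\sigma-1)\varrho(0).
\end{equation}

Let $g=\gamma_nA^{1-n/2}F$. This is a bounded nonnegative function, and
$w=A^{-1}g$. Extend $F$ and $g$ by zero. For $\sigma>1$ let $\tilde w$ solve
$-\Delta\tilde w=g$ in $\sigma\Omega$ with zero boundary values. Negative
powers of the Dirichlet Laplacian have positive kernels that increase with
the domain. Factoring the power $-n/2$ into the powers $-1$ and $1-n/2$ gives
\[
 G_\sigma F\ge\tilde w\ge w\quad\text{in }\Omega .
\]

Fix $x$ and use the notation of Lemma~\ref{lem:kernel}. The function
$\tilde w$ is superharmonic and at least $\uw(x)$ on $\overline Q$. By the
maximum principle,
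\[
 \tilde w\ge\uw(x)(\delta/4)^{n-2}\,\Gamma_\sigma(\cdot,x)
 \quad\text{on }\sigma\Omega\setminus Q,
\]
and in particular on $\partial\Omega$. The functions $\tilde w-w$ and
$(\Gamma_\sigma-\Gamma_1)(\cdot,x)$ are harmonic in $\Omega$, with boundary
values $\tilde w$ and $\Gamma_\sigma(\cdot,x)$. A second application of the
maximum principle gives
\[
 (G_\sigma F-GF)(x)\ge\uw(x)(\delta/4)^{n-2}
 \big(\varrho(x)^{2-n}-\varrho_\sigma(x)^{2-n}\big).
\]
Divide by $\sigma-1$ and let $\sigma\downarrow1$. The left side tends to
$2n(KF)(x)$ by \eqref{eq:Ksigma} and \eqref{eq:Gbound}. By \eqref{eq:radius}
the lower limit of the right side is at least
$c\,\uw(x)\delta^{n-2}\varrho(x)^{1-n}$. Now use $\varrho\le2\delta$.
\end{proof}

The next estimate is of Brezis--Merle type \cite{BM}. Its constants do not
depend on $p$, $a$ or $\kappa$.

\begin{lemma}[Small local mass]\label{lem:small}
There are $\epsilon_1,C_1>0$ with the following property. If $w$ solves
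\eqref{eq:w}, $x\in\Omega$ and $\uw(x)\le\epsilon_1h(w(x))$, then
$w(x)\le C_1h(w(x))$.
\end{lemma}

\begin{proof}
Put $h_0=h(w(x))$ and $d(z)=\operatorname{dist}(z,\partial Q)$, and assume
$\epsilon_1\le1$. Let $z$ maximize $d^nF$ on $\overline Q$. Then
$F(z)\ge F(x)$, so $h(w(z))\ge h_0$. Define $r$ by $r^nF(z)=h_0$.

Suppose $r\le d(z)/2$. Then $F\le2^nF(z)$ on $B(z,r)$. Split the integral in
\eqref{eq:loc3} along $\partial B(z,r)$ and use \eqref{eq:loc1} outside. On
$B(z,r/2)$ this gives
\[
 |\nabla w|\le CrF(z)+C\uw(x)/r\le Ch_0/r .
\]
Hence $w\ge w(z)-h_0$ on $B(z,cr)$, and $F\ge F(z)/4$ there by \eqref{eq:f}.
It follows that $\int_{2Q}F\ge ch_0$. This contradicts \eqref{eq:loc1} when
$\epsilon_1$ is small.

Thus $d^nF\le2^nh_0$ on $Q$, and $F\le Ch_0\delta^{-n}$ on $B(x,\delta/8)$.
Estimates \eqref{eq:loc1} and \eqref{eq:loc2} now give $w(x)\le Ch_0$.
\end{proof}

\section{The entire bubble and its Jacobi fields}\label{sec:entire}

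Put
\[
 U(y)=-n\log(1+|y|^2),\qquad d\m=b_ne^U\,dy,\qquad
 Z=1+\frac{y\cdot\nabla U}n=\frac{1-|y|^2}{1+|y|^2},
\]
where $b_n$ makes $\m$ a probability measure. We use the classification
theorem of Xu \cite{Xu}; see also \cite{Lin,WX} for even $n$. In our
normalization it states that a smooth solution of
\begin{equation}\label{eq:entire}
 V(y)=V(0)+2n\int_{\R^n}\log\frac{|z|}{|y-z|}\,b_ne^{V(z)}\,dz,
 \qquad\int_{\R^n}e^V<\infty,
\end{equation}
has the form $V(y)=U(\tau(y-y_0))+n\log\tau$ with $\tau>0$. In particular
$V=U$ if $\max V=V(0)=0$.

\begin{lemma}[Bounded Jacobi fields]\label{lem:jacobi}
Let $\psi$ be bounded and continuous, and suppose
\begin{equation}\label{eq:jacobi}
 \psi(y)=\psi(0)+2n\int\log\frac{|z|}{|y-z|}\,\psi(z)\,d\m(z).
\end{equation}
Then $\psi=\alpha Z+2\xi\cdot y/(1+|y|^2)$ for some $\alpha\in\R$ and
$\xi\in\R^n$. Moreover
\begin{equation}\label{eq:moments}
 \int\psi\,d\m=0,\quad -2n\int\log|y|\,\psi\,d\m=2\alpha,\quad
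 \int U\psi\,d\m=\alpha,\quad\int y\,\psi\,d\m=\frac\xi n .
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:jacobi} is $-2n(\int\psi\,d\m)\log|y|+O(1)$ at
infinity, so $\int\psi\,d\m=0$. Stereographic projection $y\mapsto\hat y$
sends $\m$ to the uniform probability on $\mathbb S^n$. The equation becomes
\[
 \psi(\hat y)=n\int_{\mathbb S^n}\log\frac1{|\hat y-\hat z|^2}\,\psi(\hat z)\,d\hat z
 +\text{const}.
\]
On spherical harmonics of degree $l\ge1$ this integral operator has
eigenvalue $n!\,(l-1)!/(l+n-1)!$; see \cite{Beckner}. The eigenvalue equals
one only for $l=1$, which gives the stated form.

Letting $y\to\infty$ in \eqref{eq:jacobi} gives the second identity in
\eqref{eq:moments}. Since $nZe^U=\dv(ye^U)$, one has
$\int UZ\,d\m=\int(1-Z)\,d\m=1$, and the third follows by oddness. The last
follows from $\int|y|^2(1+|y|^2)^{-1}d\m=\frac12$.
\end{proof}

\section{Concentration in a single bubble}\label{sec:blowup}

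\begin{definition}
A blow-up sequence is a sequence of solutions $w_k$ of \eqref{eq:w} of one of
two kinds. In case (L), $p_k\to\infty$ and the constant multiple is chosen so
that $\max w_k=p_k$. In case (G), $\kappa_k$ is bounded and
$\max w_k\to\infty$.
\end{definition}

We omit the index $k$, except on a maximum point $x_k$ of $w$. Constants may
depend on the bound for $\kappa$, and estimates are asserted for large $k$.
Write $h$ for $h(w)$, and define $M$, $\lambda$ and $\rho$ by
\[
 M=w(x_k),\qquad f(M)=f'(M)=b_n\lambda^n,\qquad\rho=\int_\Omega F .
\]
Here we used $h(M)=1$. Thus $h\le1$ in $\Omega$, and for $t\ge0$
\begin{equation}\label{eq:exp}
 f(t)\le b_n\lambda^ne^{t-M},\qquad
 f'(t)\le b_n\lambda^ne^{(1-1/p)(t-M)},
\end{equation}
with $1/p=0$ in case (G).

\subsection{The mass bound}

\begin{proposition}[Bounded mass and interior peaks]\label{prop:mass}
Along a blow-up sequence $\lambda\to\infty$, and
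\[
 \rho\le C,\qquad\delta(x_k)\ge c,\qquad|\nabla w|\le C\lambda,\qquad
 \int_{\{\delta<d\}}F\le C\sqrt d\quad(0<d<1).
\]
\end{proposition}

\begin{proof}
Put $E=\int hF$. By \eqref{eq:global} and \eqref{eq:f},
\begin{equation}\label{eq:KE}
 \iint KFF\le E .
\end{equation}
On the set $\{w>C_1h\}$, Lemmas~\ref{lem:small} and~\ref{lem:boundary} give
$h\le C\delta\,KF$. In case (L) this set is all of $\Omega$ once $p>C_1$. In
case (G) one has $F\le\kappa e^{C_1}$ on its complement. Since
$|\{\delta<d\}|\le Cd$ and $K>0$, we obtain
\begin{equation}\label{eq:layer}
 \int_{\{\delta<d\}}hF\le Cd\,(E+1).
\end{equation}
Fix $d_0$ with $Cd_0\le\frac12$ and put $m=\int_{\{\delta\ge d_0\}}F$. Then
$E\le2m+1$. The kernel $K$ has a positive minimum on
$\{\delta\ge d_0\}^2$, so \eqref{eq:KE} gives $cm^2\le E$. Hence $E\le C$.

In case (L), $F=b_n\lambda^nh^p$. H\"older's inequality with $\theta=1/(p+1)$
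gives, for measurable $S\subset\Omega$,
\begin{equation}\label{eq:holder}
 \int_SF\le\Big(\int_ShF\Big)^{1-\theta}\big(b_n\lambda^n|S|\big)^\theta .
\end{equation}
In case (G) this holds with $\theta=0$. Once $n\theta\le\frac12$, the
$F$-mass of any ball of radius $s$ is therefore at most
$C\min\{(\lambda s)^n,(\lambda s)^{1/2}\}$. By \eqref{eq:Gbound},
\[
 |\nabla w|\le C\int_0^\infty\min\{(\lambda s)^n,(\lambda s)^{1/2}\}\,\frac{ds}{s^2}
 \le C\lambda .
\]
As $w$ vanishes on $\partial\Omega$, we get $\lambda\delta(x_k)\ge cM\to\infty$.
In particular $\lambda\to\infty$.

The gradient bound and \eqref{eq:f} give $hF\ge c\lambda^n$ on
$B(x_k,c/\lambda)$. This ball lies in $\{\delta<2\delta(x_k)\}$, so
\eqref{eq:layer} yields $\delta(x_k)\ge c$. Its contribution to $M=(GF)(x_k)$
then gives $M\ge c\log\lambda-C$. In case (L) we have $M=p$, and therefore
$\lambda^{n\theta}\le C$. The two mass estimates now follow from
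\eqref{eq:holder} and \eqref{eq:layer}.
\end{proof}

\subsection{The profile}

\begin{theorem}[One bubble at the Robin center]\label{thm:bubble}
Along a blow-up sequence $x_k\to0$, $F\rightharpoonup\delta_0$, and
$w(x_k+y/\lambda)-M\to U(y)$ locally uniformly. Moreover, on $\Omega$,
\begin{equation}\label{eq:decay}
 -C\lambda|x-x_k|\le w(x)-M\le C-\big(2n-\tfrac12\big)\log(1+\lambda|x-x_k|).
\end{equation}
\end{theorem}

\begin{proof}
It suffices to argue along subsequences. By Proposition~\ref{prop:mass} the
rescaled functions converge locally uniformly to a Lipschitz function $V$ with
$\max V=V(0)=0$. The rescaled densities converge to $b_ne^V$, which is
integrable by Fatou's lemma. Write $w(x_k+y/\lambda)-M$ as a difference of
two Green potentials. For $L>2|y|$ the points at distance more than
$L/\lambda$ from $x_k$ contribute $O(|y|/L)$, by \eqref{eq:Gbound} and the
mass bound. Passing to the limit and letting $L\to\infty$ gives
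\eqref{eq:entire}. This equation implies that $V$ is smooth, so $V=U$.
The bubble has mass one, and hence
\begin{equation}\label{eq:Mlower}
 M=(GF)(x_k)\ge(2n-o(1))\log\lambda .
\end{equation}

Let $\nu$ be a weak limit of $F$ on $\overline\Omega$. It gives no mass to
$\partial\Omega$, by Proposition~\ref{prop:mass}. Since $F\le b_n\lambda^n$ and
$\rho\le C$, the bound on $G$ gives, for every $x\in\Omega$ and fixed $r>0$,
\[
 w(x)\le2n\log\lambda\int_{B(x,r)\cap\Omega}F+C_r .
\]
Suppose $z\in\overline\Omega$ and $\nu(\{z\})<\frac12$. Then
$w\le(n-c)\log\lambda$ near $z$, for some $c>0$ depending on $z$. By
\eqref{eq:exp} and \eqref{eq:Mlower}, $F\to0$ uniformly near $z$. Consequently
$\nu=\sum_im_i\delta_{z_i}$ is a finite sum of interior atoms, and $F\to0$
uniformly outside any neighborhood of them.

Apply \eqref{eq:virial} with a field $X$ equal to $x-z_i$ near $z_i$ and
supported in a small ball about $z_i$. Near the pairs of atoms $B_X$ is
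continuous. It equals $-2n$ at $(z_i,z_i)$ and vanishes at every other pair.
The remaining part of the double integral tends to zero, because
$|B_X|\le C/|x-y|$. Thus the integral of $\Phi(w)$ near $z_i$ tends to
$m_i^2$. Passing to the limit in the first identity of \eqref{eq:global} now
gives
\[
 \sum_im_i^2=\sum_{i,j}m_im_jK(z_i,z_j).
\]
By Lemma~\ref{lem:K} there is only one atom, and it lies at the origin. Its
mass satisfies $m_1\ge1$ because of the bubble, and $m_1^2\le m_1$ because
$\Phi(w)\le F$. Hence $\nu=\delta_0$ and $x_k\to0$.

The lower bound in \eqref{eq:decay} is the gradient estimate. For the upper
bound fix $\epsilon>0$. Choose $L$ so that, for large $k$, the core
$B(x_k,L/\lambda)$ has mass at least $1-\epsilon$ and its complement has mass
at most $\epsilon$. Since $w\le M$, we may assume
$r=|x-x_k|\ge2L/\lambda$. The bounds on $H$ give
\[
 w(x)-M\le C+2n\int_\Omega\log\frac{|x_k-z|}{|x-z|}\,F(z)\,dz .
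\]
On the core the logarithm is at most $-\log(\lambda r/2L)$. Elsewhere it is at
most
\[
 \log\Big(1+\frac r{|x-z|}\Big)\le\log(1+\lambda r)+\log^+\frac1{\lambda|x-z|}.
\]
The last term has bounded integral against $F\le b_n\lambda^n$. Therefore
$w(x)-M\le C_\epsilon-2n(1-2\epsilon)\log(1+\lambda r)$. Take $\epsilon=1/(8n)$.
\end{proof}

\subsection{The center and the scale}

Put $\omega(y)=(1+|y|)^{-2n+3/4}$. By \eqref{eq:exp} and \eqref{eq:decay}, both
$F$ and $f'(w)$ are bounded by $C\lambda^n\omega(\lambda(x-x_k))$. Since
$n\ge3$, the function $\omega$ has a finite second moment, and this majorant
is $O(\lambda^{-2})$ outside any fixed ball about the origin. We record a
consequence. Let $S$ be $K$ or $T$, let $S_1$ be its first order Taylor
polynomial at $(x_k,x_k)$, and let $|g_1|$ and $|g_2|$ obey the same majorant.
Then
\begin{equation}\label{eq:replace}
 \iint Sg_1g_2=\iint S_1g_1g_2+O(\lambda^{-2}).
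\end{equation}
Indeed, use Taylor's formula when both variables lie in a fixed ball about the
origin, and $|S|\le C/|x-y|$ otherwise. If $x_k=O(1/\lambda)$, the same holds
with the Taylor polynomial at $(0,0)$.

\begin{proposition}[Asymptotic parameters]\label{prop:param}
Along a blow-up sequence $\lambda x_k\to0$. Put $c_n=1-\int U\,d\m$. Then
\begin{equation}\label{eq:scale}
 \begin{aligned}
 2n\log\lambda&=p+c_n+R(0)+o(1)&&\text{in case \textup{(L)}},\\
 n\log\lambda&=\log(b_n/\kappa)+R(0)+o(1)&&\text{in case \textup{(G)}}.
 \end{aligned}
\end{equation}
In particular $\kappa\to0$ in case \textup{(G)}.
\end{proposition}

\begin{proof}
Dominated convergence and the symmetry of $\m$ give
$\int(x-x_k)F=o(1/\lambda)$. Apply \eqref{eq:replace} to the second identity
in \eqref{eq:global}. It gives $\rho^2\nabla R(x_k)=o(1/\lambda)$. Since
$\nabla^2R(0)$ is invertible, $x_k=o(1/\lambda)$.

Inversion shows that $\int\log|y|\,d\m=0$. Evaluating $w=GF$ at $x_k$
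therefore gives
\begin{equation}\label{eq:height}
 M=2n\rho\log\lambda-R(0)+o(1).
\end{equation}
By \eqref{eq:taylor} and \eqref{eq:replace}, the first identity in
\eqref{eq:global} reads $\int\Phi(w)=\rho^2+O(\lambda^{-2})$.

In case (G), $\int\Phi(w)=\rho-\kappa|\Omega|$, and
$\kappa=b_n\lambda^ne^{-M}\le\lambda^{-n+o(1)}$ by \eqref{eq:Mlower}. Thus
$\rho=1+O(\lambda^{-2})$. Substitute this and $M=\log(b_n\lambda^n/\kappa)$ in
\eqref{eq:height}.

In case (L), \eqref{eq:height} gives $p=M=O(\log\lambda)$, so
$\lambda^{-2}=o(1/p)$. Also
\[
 \int\Phi(w)=\frac p{p+1}\Big(\rho+\frac1p\int(w-M)F\Big)
 =\rho-\frac{c_n}p+o(1/p),
\]
by \eqref{eq:decay} and dominated convergence. Hence $\rho=1-c_n/p+o(1/p)$,
and \eqref{eq:height} gives the claim.
\end{proof}

\section{The polarized identities}\label{sec:linear}

\begin{theorem}[Uniqueness and nondegeneracy along blow-up]\label{thm:linear}
The terms of a blow-up sequence are eventually nondegenerate. Two blow-up
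sequences with the same exponents $p_k$ in case \textup{(L)}, or the same
parameters $\kappa_k$ in case \textup{(G)}, eventually coincide.
\end{theorem}

\begin{proof}
Suppose first that two such sequences $w_1,w_2$ differ for infinitely many
$k$, and pass to those indices. By \eqref{eq:scale}, $\lambda_2/\lambda_1\to1$.
In case (G) this gives $M_2-M_1\to0$. In case (L) the coefficients
$a_i=b_n\lambda_i^np^{-p}$ may differ. We then replace $w_2$ by $\tau w_2$,
where $\tau^{p-1}=a_2/a_1$. The new function solves the equation with
coefficient $a_1$. It is still different from $w_1$, since otherwise the
equality of the original maxima would force $\tau=1$. As $\tau=1+o(1/p)$, the
replacement changes $w_2$ by $o(1)$ uniformly.

Thus both functions solve \eqref{eq:w} with the same $f$. Let $\lambda$ and $M$
belong to $w_1$, and put $w^s=(1-s)w_1+sw_2$ for $0\le s\le1$. By
Theorem~\ref{thm:bubble} and Proposition~\ref{prop:param},
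$w^s(y/\lambda)-M\to U(y)$ locally uniformly, and
\begin{equation}\label{eq:ws}
 |w^s-M|\le C(1+\lambda|x|),\qquad
 f(w^s)+f'(w^s)\le C\lambda^n\omega(\lambda x).
\end{equation}
Define
\[
 \phi=\frac{w_2-w_1}{\|w_2-w_1\|_\infty},\qquad
 \eta=\phi\int_0^1f'(w^s)\,ds,\qquad
 \bar F=\frac{f(w_1)+f(w_2)}2 .
\]
Then $\phi=G\eta$. Subtracting the identities \eqref{eq:global} for the two
solutions gives
\begin{equation}\label{eq:polar}
 \int_\Omega\phi\int_0^1f(w^s)\,ds\,dx=2\iint K\bar F\eta,\qquad
 \iint T\bar F\eta=0 .
\end{equation}
If instead $w_1$ is degenerate for infinitely many $k$, put $w_2=w_1$ and let
$\phi$ solve the linearized equation with $\|\phi\|_\infty=1$. Then
\eqref{eq:polar} is \eqref{eq:linglobal}. In either situation we show that
$\|\phi\|_\infty\to0$, which is a contradiction.

\smallskip
\noindent\textit{The limit on the bubble.}
By \eqref{eq:ws} and \eqref{eq:Gbound}, $|\nabla\phi|\le C\lambda$. Along a
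subsequence $\phi(y/\lambda)$ converges locally uniformly to a bounded
function $\psi$. The rescaled sources
$\tilde\eta(y)=\lambda^{-n}\eta(y/\lambda)$, extended by zero, satisfy
$|\tilde\eta|\le C\omega$ and converge locally uniformly to $b_n\psi e^U$.
Dominated convergence shows that $\psi$ solves \eqref{eq:jacobi}. Let
$\alpha$ and $\xi$ be its coefficients in Lemma~\ref{lem:jacobi}, and put
$\mu=\int\eta$. Then $\mu\to0$. Evaluating $\phi=G\eta$ at the origin and
using \eqref{eq:moments} gives $\phi(0)=2n\mu\log\lambda+2\alpha+o(1)$. Since
$\phi(0)\to\alpha$,
\begin{equation}\label{eq:match}
 2n\mu\log\lambda\longrightarrow-\alpha .
\end{equation}

\smallskip
\noindent\textit{The dilation coefficient.}
Put $\bar\rho=\int\bar F$, so that $\bar\rho\to1$. By \eqref{eq:taylor} and
\eqref{eq:replace}, the right side of the first identity in \eqref{eq:polar}
is $2\bar\rho\mu+O(\lambda^{-2})$.

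In case (G), $f=f'$ and the left side is $\mu$. Hence $\mu=O(\lambda^{-2})$,
and \eqref{eq:match} gives $\alpha=0$.

In case (L), $f(t)=\big(1+(t-M)/p\big)f'(t)$. By \eqref{eq:ws} and
\eqref{eq:moments} the left side is
\[
 \mu+\frac1p\int U\psi\,d\m+o(1/p)=\mu+\frac\alpha p+o(1/p).
\]
Hence $p\mu\to\alpha$. But $2n\log\lambda/p\to1$ by \eqref{eq:scale}, so
\eqref{eq:match} gives $p\mu\to-\alpha$. Again $\alpha=0$.

\smallskip
\noindent\textit{The translation coefficients.}
By \eqref{eq:taylor} and \eqref{eq:replace}, the second identity in
\eqref{eq:polar} reads
\[
 \nabla^2R(0)\Big(\bar\rho\int x\,\eta+\mu\int x\,\bar F\Big)=O(\lambda^{-2}).
\]
Multiply by $\lambda$. The term containing $\mu$ tends to zero, while
$\lambda\int x\,\eta\to\xi/n$ by \eqref{eq:moments}.
Proposition~\ref{prop:robin} gives $\xi=0$.

\smallskip
\noindent\textit{The uniform estimate.}
We now know that $\psi=0$ and $\mu\log\lambda\to0$. The majorant $\omega$
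shows that $\tilde\eta\to0$ both uniformly and in $L^1((1+|y|)\,dy)$. Fix a
closed ball $D\subset\Omega$ centered at the origin. For $x\in D$ and
$y=\lambda x$,
\[
 \phi(x)=2n\mu\log\frac\lambda{1+|y|}
 +2n\int\log\frac{1+|y|}{|y-z|}\,\tilde\eta(z)\,dz+(H\eta)(x).
\]
The first term is $O(|\mu|\log\lambda)$ and the last is $O(\|\eta\|_{L^1})$. The
middle term tends to zero uniformly, because
\[
 \Big|\log\frac{1+|y|}{|y-z|}\Big|\le\log(1+|z|)+\log\Big(1+\frac1{|y-z|}\Big).
\]
For $x\notin D$ the kernel $G(x,\cdot)$ is uniformly bounded on $\frac12D$,
and $\eta\to0$ uniformly outside $\frac12D$. Hence $\phi\to0$ uniformly there
as well. This is the required contradiction.
\end{proof}

\section{Existence and completion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:LE}]
By compactness of $G$, the form $\iint Ggg$ attains its positive maximum on
the unit ball of $L^{(p+1)/p}(\Omega)$. Since $G>0$, every maximizer has
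constant sign. For a nonnegative maximizer $g$, the function $Gg$ is a
positive multiple of $g^{1/p}$. A suitable multiple of $Gg$ therefore solves
\eqref{eq:LE}.

Any sequence of solutions with $p\to\infty$ becomes a blow-up sequence under
the normalization $w=pu/\max u$. Two solutions of \eqref{eq:LE} with the same
$w$ are proportional, hence equal. Theorem~\ref{thm:linear} gives uniqueness
and nondegeneracy for large $p$.

With this normalization
\[
 (\max u)^{p-1}=\gamma_nb_n\lambda^n/p,\qquad pu^p=\gamma_n(\max u)F .
\]
The two limits follow from \eqref{eq:scale} and Theorem~\ref{thm:bubble}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Put $p=q-1$. The square of the supremum of the quotient equals the maximum of
$\gamma_n^{-1}\iint Ggg$ on the unit ball of $L^{(p+1)/p}$, by duality. If
$g$ attains this maximum, then $Gg$ maximizes the quotient. Conversely, if
$u$ maximizes the quotient, its Euler equation shows that a multiple of
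$|u|^{p-1}u$ maximizes the dual form. Thus $u$ has constant sign and a
multiple of $u$ solves \eqref{eq:LE}. Apply Theorem~\ref{thm:LE}. For $n=4$
we also use that the domain of $A$ is $H^2\cap H^1_0(\Omega)$ on a convex
set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gel}]
Let $\|G\|$ be the operator norm on $C(\overline\Omega)$. If
$\kappa e\|G\|<1$, the map $w\mapsto G(\kappa e^w)$ is a contraction from the
closed unit ball into its interior. There is then exactly one solution with
$\max w\le1$. It satisfies $\max w<1$, is nondegenerate, and tends to zero
with $\kappa$.

Call a solution large if $\max w>1$. Since
$\max w\le\kappa\|G\|e^{\max w}$, large solutions with $\kappa\to0$ form a
blow-up sequence. By Theorem~\ref{thm:linear}, for small $\kappa$ there is at
most one large solution, and it is nondegenerate. Its limit is given by
Theorem~\ref{thm:bubble}.

It remains to show that a large solution exists. The map
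$(\kappa,w)\mapsto G(\kappa e^w)$ is continuous, compact on bounded sets, and
zero at $\kappa=0$. By \cite[Theorem~3.2]{Rab}, the solutions contain an
unbounded connected set $\mathcal C\subset[0,\infty)\times C(\overline\Omega)$
through $(0,0)$. Let $\Lambda_1$ be the first eigenvalue of $A$. Testing with
its positive eigenfunction and using $e^w>w$ gives
$\gamma_n\kappa\le\Lambda_1^{n/2}$. Hence $\mathcal C$ contains a blow-up
sequence, and $\kappa\to0$ along it by Proposition~\ref{prop:param}.

Suppose that there were no large solution for some $\kappa_0>0$ with
$\kappa_0e\|G\|<1$. The set
\[
 \{(\kappa,w)\in\mathcal C:\kappa\le\kappa_0,\ \max w>1\}
\]
would then be open and closed in $\mathcal C$. It is nonempty and does not
contain $(0,0)$. This contradicts the connectedness of $\mathcal C$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AWZ} M.~Ahmedou, L.~Wu and L.~Zhang, \emph{The singular Paneitz
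equation on four-manifolds: refined blow-up analysis and degree jumps}, arXiv
preprint, November 2026.

\bibitem{BCDT} D.~Bartolucci, P.~Cosentino, R.~Dutta and P.-D.~Thizy,
\emph{Uniqueness of positive solutions of the planar Lane--Emden equation on
bounded convex domains}, arXiv:2612.01713.

\bibitem{BJLY} D.~Bartolucci, A.~Jevnikar, Y.~Lee and W.~Yang, \emph{Local
uniqueness of $m$-bubbling sequences for the Gel'fand equation}, Comm. Partial
Differential Equations 44 (2019), 447--466.

\bibitem{Beckner} W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere
and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{BEG} M.~Ben Ayed, K.~El Mehdi and M.~Grossi, \emph{Asymptotic
behavior of least energy solutions of a biharmonic equation in dimension
four}, Indiana Univ. Math. J. 55 (2006), 1723--1749.

\bibitem{Borell} C.~Borell, \emph{Greenian potentials and concavity}, Math.
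Ann. 272 (1985), 155--160.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, \emph{On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for
log concave functions, and with an application to the diffusion equation},
J. Funct. Anal. 22 (1976), 366--389.

\bibitem{BM} H.~Brezis and F.~Merle, \emph{Uniform estimates and blow-up
behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm.
Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CF} L.~Caffarelli and A.~Friedman, \emph{Convexity of solutions of
semilinear elliptic equations}, Duke Math. J. 52 (1985), 431--456.

\bibitem{CT} P.~Cardaliaguet and R.~Tahraoui, \emph{On the strict concavity
of the harmonic radius in dimension $N\ge3$}, J. Math. Pures Appl. 81 (2002),
223--240.

\bibitem{CS} D.~Cassani and D.~Schiera, \emph{Uniqueness results for higher
order elliptic equations and systems}, arXiv:1906.01294.

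\bibitem{CLPZZ} H.-G.~Chen, P.~Luo, S.~Peng, F.~Zhong and Y.~Zhou,
\emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth
convex planar domains}, arXiv:2611.39692.

\bibitem{Dancer} E.~N.~Dancer, \emph{The effect of domain shape on the number
of positive solutions of certain nonlinear equations}, J. Differential
Equations 74 (1988), 120--156.

\bibitem{DGIP} F.~De Marchis, M.~Grossi, I.~Ianni and F.~Pacella, \emph{Morse
index and uniqueness of positive solutions of the Lane--Emden problem in
planar domains}, J. Math. Pures Appl. 128 (2019), 339--378.

\bibitem{GNN} B.~Gidas, W.-M.~Ni and L.~Nirenberg, \emph{Symmetry and related
properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{GILY} M.~Grossi, I.~Ianni, P.~Luo and S.~Yan, \emph{Non-degeneracy
and local uniqueness of positive solutions to the Lane--Emden problem in
dimension two}, J. Math. Pures Appl. 157 (2022), 145--210.

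\bibitem{GT} M.~Grossi and F.~Takahashi, \emph{Nonexistence of multi-bubble
solutions to some elliptic equations on convex domains}, J. Funct. Anal. 259
(2010), 904--917.

\bibitem{KS} N.~Kamburov and B.~Sirakov, \emph{Uniform a priori estimates for
positive solutions of the Lane--Emden equation in the plane}, Calc. Var.
Partial Differential Equations 57 (2018), Paper No.~164.

\bibitem{LPTW} X.~Liang, W.~Peng, S.~Tian and W.~Wang, \emph{Refined
asymptotic estimates, Morse index and nondegeneracy of solutions to a
biharmonic problem with large exponents in dimension four}, arXiv:2605.24338.

\bibitem{LW} X.~Liang and W.~Wang, \emph{Convexity of inverse spectral Green
kernels and nondegeneracy of Robin centers in convex domains},
arXiv:2609.29288.

\bibitem{Lin} C.-S.~Lin, \emph{A classification of solutions of a conformally
invariant fourth order equation in $\R^n$}, Comment. Math. Helv. 73 (1998),
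206--231.

\bibitem{LinWei} C.-S.~Lin and J.~Wei, \emph{Sharp estimates for bubbling
solutions of a fourth order mean field equation}, Ann. Sc. Norm. Super. Pisa
Cl. Sci. (5) 6 (2007), 599--630.

\bibitem{Rab} P.~H.~Rabinowitz, \emph{Some global results for nonlinear
eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{Tak1} F.~Takahashi, \emph{Nonexistence of multi-bubble solutions for
a higher order mean field equation on convex domains}, in Geometric Properties
for Parabolic and Elliptic PDE's, Springer INdAM Series 2, Springer, 2013.

\bibitem{Tak2} F.~Takahashi, \emph{Some identities of Green's function for the
polyharmonic operator with the Navier boundary conditions and its
applications}, Math. Nachr. 286 (2013), 306--319.

\bibitem{Wei} J.~Wei, \emph{Asymptotic behavior of a nonlinear fourth order
eigenvalue problem}, Comm. Partial Differential Equations 21 (1996),
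1451--1467.

\bibitem{WX} J.~Wei and X.~Xu, \emph{Classification of solutions of higher
order conformally invariant equations}, Math. Ann. 313 (1999), 207--228.

\bibitem{Xu} X.~Xu, \emph{Uniqueness and non-existence theorems for
conformally invariant equations}, J. Funct. Anal. 222 (2005), 1--28.

\end{thebibliography}
\end{document}
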